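\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\G}{{\cal G}}
\newcommand{\Pj}{{\cal P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Levi-Civita Connections on the Quantum Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known torsion-free connections on the quantum Euclidean space $\R^N_q$
preserve its covariant metric only up to a conformal factor, and this has been
thought unavoidable. We remove the factor. For every $N\ge3$ and every positive
$q\ne1$ we exhibit, in the frame formalism, a torsion-free connection which is
strictly compatible with the same metric. For $N=3$ it is the only one with
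axial symmetry. We then prove, in all dimensions and without any symmetry
assumption, that a strictly compatible torsion-free connection is never flat,
has no commutative limit, and cannot be defined without localizing the algebra
beyond the removal of the origin.
\end{abstract}

\section{Introduction and motivation}

The proposal that the coordinates of space-time might fail to commute goes back
to Snyder~\cite{Sny}. To describe gravity on such a space one needs a
replacement for the basic fact of Riemannian geometry, that a metric determines
a torsion-free connection which preserves it. We shall call a connection with
these two properties a Levi-Civita connection. When both Leibniz rules are
imposed~\cite{Mou,DMMM,DM} the compatibility condition is quadratic, and even
the existence of a solution is in doubt.

A natural test is the space $\R^N_q$, covariant under $SO_q(N)$~\cite{FRT}.
For $N=3$ Fiore and Madore~\cite{FM} enlarged the algebra so as to obtain a
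frame, and found a covariant metric together with two flat torsion-free
connections. These are compatible with the metric only up to the factors
$q^{\pm2}$. Cerchiai, Fiore and Madore~\cite{CFM,CFM2} extended the
construction to all $N$, with the same factors. It is argued in Section~5 of
\cite{FM} that strict compatibility forces the generalized flip to be
$\hat R^{\pm1}$, which would exclude vanishing torsion. The impossibility is
repeated in~\cite{FM2} and, for flips which obey the braid equation,
in~\cite{CFM2}.

We shall see that the argument of \cite{FM} overlooks solutions. We use the
algebra, calculus, metric and definitions of these articles, with $N\ge3$,
$q>0$ and $q\neq1$ throughout. Sections~2 and~3 recall what is needed. In
Section~4 we construct a Levi-Civita connection for all $N$ and $q$
(Theorem~\ref{exist}). In Section~5 we show that for $N=3$ no other one is
invariant under rotations about the $x^0$ axis (Theorem~\ref{unique}).

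The new connection lacks three properties of the old ones, and the rest of the
article shows that each loss is forced. No Levi-Civita connection is flat
(Section~6, Theorem~\ref{flat}). None has a commutative limit, even if the
metric is allowed to receive corrections (Section~7, Theorem~\ref{limit}).
None is defined on the whole of the space with only the origin removed; there
the two connections of \cite{FM,CFM} are the only torsion-free ones which
preserve a metric up to a positive factor (Section~8, Theorem~\ref{global}).
In the last section we compare with related work and say what remains open.

\section{Connections for an inner calculus}

Let $\Omega^*$ be a differential calculus over an algebra $\A$, with a 1-form
$\theta$ such that
\begin{equation}
df=-[\theta,f],\qquad \theta^2=0.                      \label{inner}
\end{equation}
Then $d\xi=-\theta\xi-\xi\theta$ for $\xi\in\Omega^1$. Tensor products of forms
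are over $\A$, and $\pi:\Omega^1\ot\Omega^1\to\Omega^2$ is the product.
A linear connection is a map $D:\Omega^1\to\Omega^1\ot\Omega^1$ such that
\[
D(f\xi)=df\ot\xi+fD\xi,\qquad D(\xi f)=\sigma(\xi\ot df)+(D\xi)f
\]
for a bimodule endomorphism $\sigma$ of $\Omega^1\ot\Omega^1$, the flip. It is
torsion-free if $\pi D=d$. Put $D_2=D\ot1+\sigma_{12}(1\ot D)$. The curvature
is $\pi_{12}D_2D$. A metric is a nondegenerate bimodule map
$g:\Omega^1\ot\Omega^1\to\A$, and $D$ is compatible with it if $g_{23}D_2=dg$.
The following description is known~\cite{DMMM,DM,Maj}.

\begin{lemma}\label{basic}
The linear connections are the maps
\begin{equation}
D\xi=-\theta\ot\xi+\sigma(\xi\ot\theta)+\chi(\xi),     \label{D}
\end{equation}
with $\sigma$ and $\chi$ bimodule maps. Such a $D$ is torsion-free if and only
if $\pi\chi=0$ and
\begin{equation}
\pi(1+\sigma)=0.                                       \label{T}
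\end{equation}
It is compatible with $g$ if and only if $g_{23}\chi_2=0$, where
$\chi_2=\chi\ot1+\sigma_{12}(1\ot\chi)$, and
\begin{equation}
g_{23}\sigma_{12}\sigma_{23}=g_{12}.                   \label{M}
\end{equation}
\end{lemma}

\begin{proof}
The first two terms of (\ref{D}) obey both Leibniz rules, and the difference of
two connections with the same flip is a bimodule map. One computes
\begin{align*}
(\pi D-d)\xi&=\pi(1+\sigma)(\xi\ot\theta)+\pi\chi(\xi),\\
(g_{23}D_2-dg)\omega&=(g_{23}\sigma_{12}\sigma_{23}-g_{12})(\omega\ot\theta)
+g_{23}\chi_2(\omega).
\end{align*}
Each right-hand side is of the form $F(\omega\ot\theta)+F'(\omega)$ with $F,F'$
bimodule maps. If it vanishes identically, a comparison of $\omega f$ with
$\omega$ gives $F(\omega\ot df)=0$. Hence $F=0$, and then $F'=0$.
\end{proof}

Compatibility up to a factor $c$ means that the right-hand side of (\ref{M}) is
multiplied by $c$.

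\section{The quantum Euclidean spaces and their frames}

Let $N=2n+1$ or $N=2n$. Indices run from $-n$ to $n$, the value $0$ being
omitted for $N$ even. The metric matrix is $g^{ij}=g_{ij}=g_i\delta_{i,-j}$,
where $g_{-i}=g_i^{-1}$ and, for $i>0$,
\[
g_i=q^{i-1/2}\quad(N\mbox{ odd}),\qquad g_i=q^{i-1}\quad(N\mbox{ even}).
\]
The braid matrix of $SO_q(N)$ is symmetric and decomposes as
$\hat R=q\Pj_s-q^{-1}\Pj_a+q^{1-N}\Pj_t$. Put $k=q-q^{-1}$. The algebra
$\R^N_q$ is defined by $\Pj_a{}^{ij}_{lm}x^lx^m=0$, that is~\cite{FRT,CFM}
\begin{equation}
x^ix^j=qx^jx^i\quad(i<j,\ i\ne-j),\qquad
[x^i,x^{-i}]=\gamma_i\sum_{|l|<i}g_lx^lx^{-l}\quad(i>0).   \label{xx}
\end{equation}
Here $\gamma_i=k/(g_{i-1}+g_{i-1}^{-1})$ for $i\ge2$, while
$\gamma_1=q^{1/2}-q^{-1/2}$ for $N$ odd and $\gamma_1=0$ for $N$ even.
The ordered monomials form a basis, and $r^2=g_{ij}x^ix^j$ generates the
center. The differentials $\xi^i=dx^i$ satisfy~\cite{CSW}
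\begin{equation}
x^i\xi^j=q\hat R^{ij}_{lm}\xi^lx^m,\qquad
(\Pj_s+\Pj_t)^{ij}_{lm}\xi^l\xi^m=0.                   \label{xxi}
\end{equation}

We denote by $\B$ the algebra obtained by adjoining $r^{\pm1}$ and a dilatator
$\Lambda^{\pm1}$, with $x^i\Lambda=q\Lambda x^i$, $\xi^i\Lambda=q\Lambda\xi^i$
and $d\Lambda=0$. It describes the space without its origin. Equations
(\ref{inner}) hold over $\B$, with $\theta$ a multiple of
$r^{-2}g_{ij}x^i\xi^j$. The algebra $\A$ of \cite{FM,CFM} contains in addition
the partial radii $r_i=(\sum_{|l|\le i}g_lx^lx^{-l})^{1/2}$ and their inverses
and, for $N$ even, a Cartan generator $K^{\pm1}$. For $N=3$ one simply inverts
$x^0$. We take from these articles the following facts.\footnote{In
\cite{CFM} the convention $\xi^i\Lambda=\Lambda\xi^i$ is preferred. One passes
to that of \cite{FM} by multiplying the frame by $r^{-1}$. For $N$ even we also
multiply $\theta^{\pm1}$ by $(r_1^{-1}x^1)^{\mp1}$, so that the frame commutes
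with $K$. These factors commute with the frame and leave its relations
unchanged.}

\begin{enumerate}
\item The center of $\A$ is $\C$, and $\Omega^1(\A)$ has a basis $\theta^a$,
the frame, which commutes with $\A$.
\item The $\theta^a$ obey the same exterior relations as the $\xi^i$.
\item One has $\theta=-\lambda_a\theta^a$, each $\lambda_a$ being homogeneous
of degree one in $\Lambda$.
\item The metric $g(\theta^a\ot\theta^b)=g^{ab}$ is covariant:
$g(\xi^i\ot\xi^j)$ is a constant multiple of $g^{ij}r^2\Lambda^2$.
\end{enumerate}

Let $V$ be the complex span of the frame. By the first fact, bimodule maps
between tensor powers of $\Omega^1(\A)$ are the same as linear maps between
tensor powers of $V$. Let $W\subset V\ot V$ be the kernel of $\pi$, which is
the kernel of $\Pj_a$. Thus $w=w_{ij}\theta^i\ot\theta^j$ lies in $W$ exactly
when its components obey the relations (\ref{xx}):
\begin{equation}
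w_{ij}=qw_{ji}\quad(i<j,\ i\ne-j),\qquad
w_{i,-i}-w_{-i,i}=\gamma_i\sum_{|l|<i}g_lw_{l,-l}\quad(i>0).  \label{W}
\end{equation}
Condition (\ref{T}) says that $1+\sigma$ takes its values in $W$. The inverse
metric $\G=\sum_ig_i\theta^i\ot\theta^{-i}$ belongs to $W$.

For an endomorphism $\sigma$ of $V\ot V$ define
\[
\tilde\sigma(a\ot b)=g_{34}\sigma_{23}(\G\ot a\ot b).
\]
Then $g_{23}\sigma_{12}=g_{12}\tilde\sigma_{23}$, so that (\ref{M}) means
$\tilde\sigma\sigma=1$. As $V$ has finite dimension this is equivalent to
$\sigma\tilde\sigma=1$, that is, to
\begin{equation}
\sigma_{12}\sigma_{23}(\G\ot b)=b\ot\G\qquad(b\in V).   \label{MG}
\end{equation}

\section{A Levi-Civita connection}

In this section we omit the sign $\ot$ between elements of $V$. Put $i_0=1$ for
$N$ odd and $i_0=2$ for $N$ even. For $i_0\le i\le n$ write $u_i=\theta^i$ and
$v_i=\theta^{-i}$; sums over $i$ and $l$ start at $i_0$. Let $Y$ be the span of
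the remaining frame elements, so that
\[
\G=\G_++\G_Y+\G_-,\qquad \G_+=\sum_ig_iu_iv_i,\qquad
\G_-=\sum_ig_i^{-1}v_iu_i.
\]

We first define $\sigma$ on $Y\ot Y$, and an involution $J$ of $Y$. For $N$ odd
$Y=\C\theta^0$, and we set $J=1$ and
$\sigma(\theta^0\theta^0)=-\theta^0\theta^0$. For $N$ even $Y$ is spanned by
$e=\theta^1$ and $f=\theta^{-1}$. We let $J$ exchange them and set
\begin{equation}
\begin{aligned}
\sigma(ee)&=ff,&\qquad \sigma(ef)&=-ef-(q+q^{-1})ff,\\
\sigma(ff)&=ee,&\qquad \sigma(fe)&=-fe-(q+q^{-1})ee.
\end{aligned}                                           \label{sY}
\end{equation}
In both cases put
\[
H=(1\ot J)\G_Y,\qquad X=-\G_Y-q^{-1}H,\qquad \kappa=q^2g_{i_0}^{-2}.
\]
Thus $H=\theta^0\theta^0$ and $\kappa=q$ for $N$ odd, while $H=ee+ff$ and
$\kappa=1$ for $N$ even. For $y\in Y$ we now define
\begin{equation}
\begin{aligned}
\sigma(u_iu_i)&=q^2u_iu_i,\\
\sigma(u_ju_i)&=q\,u_iu_j,\qquad
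\sigma(u_iu_j)=q\,u_ju_i+(q^2-1)u_iu_j&&(i<j),\\
\sigma(v_iu_j)&=q^{-1}u_jv_i&&(i\ne j),\\
\sigma(v_ju_j)&=g_j^{-1}\Big(q^{-2}g_ju_jv_j
+(q^{-2}-1)\sum_{l<j}g_lu_lv_l+X\Big),\\
\sigma(u_iy)&=q\,yu_i,\qquad
\sigma(yu_i)=-u_i(Jy)-(y+qJy)u_i.
\end{aligned}                                           \label{sig}
\end{equation}
The remaining values are obtained by the substitution
\begin{equation}
\theta^a\leftrightarrow\theta^{-a},\qquad q\leftrightarrow q^{-1}, \label{mirror}
\end{equation}
which preserves $W$, $g$, $\G$, $J$ and the definition of $\sigma$ on $Y\ot Y$.
On the span of the $u_i$ the flip is the familiar one for
$GL_q$~\cite{WZ}. For $N=3$, writing $(ab)$ for $\theta^a\ot\theta^b$, the
complete list is
\begin{equation}
\begin{aligned}
\sigma(\pm\pm)&=q^{\pm2}(\pm\pm),\qquad \sigma(00)=-(00),\qquad
\sigma(\pm0)=q^{\pm1}(0\pm),\\
\sigma(0\pm)&=-(\pm0)-(1+q^{\pm1})(0\pm),\\
\sigma(\pm\mp)&=q^{\pm2}(\mp\pm)-q^{\pm1/2}(1+q^{\pm1})(00).
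\end{aligned}                                           \label{sig3}
\end{equation}

\begin{theorem}\label{exist}
For every $N\ge3$ and every positive $q\ne1$ the connection
$D\xi=-\theta\ot\xi+\sigma(\xi\ot\theta)$ on $\Omega^1(\A)$ is torsion-free and
strictly compatible with the covariant metric $g$. Moreover $g\sigma=-g$, so
that $g$ is symmetric in the sense of {\rm\cite{FM}}.
\end{theorem}

\begin{proof}
We must check (\ref{T}) and (\ref{MG}). By (\ref{mirror}) it is enough to
consider half of the cases.

{\it The inner block.} We have $(1+\sigma)(Y\ot Y)\subset W$ and $g\sigma=-g$
on $Y\ot Y$. Furthermore
\begin{equation}
\sigma(\G_Y+qH)=\kappa X,\qquad
\sigma_{12}\sigma_{23}(\G_Yy)=y\G_Y.                    \label{Y}
\end{equation}
For $N$ odd all this is immediate. For $N$ even it follows from $ee,ff\in W$,
from $\sigma H=H$ and $\sigma\G_Y=-\G_Y-(q+q^{-1})H$, and from
\[
efe+fee\ \stackrel{\sigma_{23}}{\longmapsto}\ -efe-(q+q^{-1})eee+fff\
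\stackrel{\sigma_{12}}{\longmapsto}\ efe+eef.
\]

{\it The torsion.} For all lines of (\ref{sig}) but the fourth, (\ref{T})
follows from the first relation in (\ref{W}). For the fourth put
$\Phi_j=g_j(1+\sigma)(v_ju_j)$. Since $g_{j+1}=qg_j$,
\[
\Phi_{j+1}-\Phi_j=
g_j\,(q\,v_{j+1}u_{j+1}+q^{-1}u_{j+1}v_{j+1}-v_ju_j-u_jv_j).
\]
This satisfies (\ref{W}): the relation with $i=j+1$ holds by the value of
$\gamma_{j+1}$, and the later ones hold because $g$ vanishes on the element.
For $N$ even, $\Phi_2$ is the sum of $-q^{-1}H\in W$ and an element of the same
form with $j=1$. For $N$ odd,
\[
\Phi_1=q^{-1/2}\big(q\,v_1u_1+q^{-1}u_1v_1
-(q^{1/2}+q^{-1/2})\theta^0\theta^0\big),
\]
which lies in $W$ for the same two reasons. Hence every $\Phi_j$ lies in $W$.

{\it The compatibility.} Let $\Sigma=\sigma_{12}\sigma_{23}$. When $b=y\in Y$
the factors $q$ and $q^{-1}$ cancel in $\Sigma(\G_\pm y)$, and (\ref{MG})
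follows from (\ref{Y}). Now let $b=u_j$. If $Z=\sum Z'Z''\in Y\ot Y$, write
$Z[u_j]=\sum Z'u_jZ''$. We treat the three parts of $\G$ in turn.

First, $\sigma_{23}(\G_Yu_j)=-H[u_j]-(\G_Y+qH)u_j$. Since
$(J\ot J)\G_Y=\G_Y$ and $H+q\G_Y=-qX$, Equation (\ref{Y}) gives
\begin{equation}
\Sigma(\G_Yu_j)=u_j\G_Y-qX[u_j]-\kappa Xu_j.            \label{p1}
\end{equation}

Second, $\sigma_{23}(\G_+u_j)=\sum_ig_i\,\zeta_iv_i+u_jX$, where $\zeta_i$ is
equal to
\[
q^{-1}u_iu_j\quad(i>j),\qquad q^{-2}u_ju_j\quad(i=j),\qquad
q^{-1}u_iu_j+(q^{-2}-1)u_ju_i\quad(i<j).
\]
In each case $\sigma\zeta_i=u_ju_i$. Therefore
\begin{equation}
\Sigma(\G_+u_j)=u_j\G_++qX[u_j].                        \label{p2}
\end{equation}

Third, $\sigma_{23}(\G_-u_j)=q\sum_{i\ne j}g_i^{-1}v_iu_ju_i+\beta_ju_j$, where
\[
\beta_j=q^2g_j^{-1}v_ju_j+(q^2-1)\sum_{i<j}g_i^{-1}v_iu_i.
\]
For $l\le j$ one has the telescoping sum
\[
q^2g_j^{-2}+(q^2-1)\sum_{l\le i<j}g_i^{-2}=q^2g_l^{-2}.
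\]
It shows that the coefficient of $X$ in $\sigma\beta_j$ is $\kappa$, and that
the coefficient of $u_lv_l$ with $l<j$ is
$(1-q^{-2})g_l^{-1}+(q^{-2}-1)g_l\,q^2g_{l+1}^{-2}=0$. Hence
$\sigma\beta_j=g_j^{-1}u_jv_j+\kappa X$ and
\begin{equation}
\Sigma(\G_-u_j)=u_j\G_-+\kappa Xu_j.                    \label{p3}
\end{equation}
The sum of (\ref{p1}), (\ref{p2}) and (\ref{p3}) is $u_j\G$, as required.

{\it The symmetry.} Another telescoping sum gives
\[
g\sigma(v_ju_j)=g_j^{-1}(\kappa^{-1}+g(X))=-g_j^{-1}=-g(v_ju_j).
\]
On the other tensors in (\ref{sig}) both $g$ and $g\sigma$ vanish.
\end{proof}

The proof uses only (\ref{inner}), the frame and the matrices $\Pj_a$ and
$g^{ab}$. It therefore applies without change to the second covariant calculus
of \cite{FM,CFM}.

The flip does not obey the braid equation. Together with (\ref{T}) and
$\sigma(u_nu_n)=q^2u_nu_n$, that equation would imply
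$\pi_{12}\sigma_{23}\sigma_{12}(v_nu_nu_n)=0$. But the coefficient of $u_n$ in
the last factor of this expression is
$g_n^{-1}\pi(2\G_Y+(q+q^{-1})H)\neq0$.

\section{Uniqueness in three dimensions}

Let $N=3$, and give $x^a$ and $\theta^a$ the degree $a$. A connection is
invariant under rotations about the $x^0$ axis if it preserves this degree.
Since $\theta$ has degree zero, $\sigma$ and $\chi$ then preserve it as well.

\begin{theorem}\label{unique}
For $N=3$ the connection of Theorem~\ref{exist} is the only Levi-Civita
connection of $g$ which preserves the degree.
\end{theorem}

\begin{proof}
Write $\sigma(ab{\to}cd)$ for the matrix elements. Condition (\ref{M}) reads
\begin{equation}
\sigma^{-1}(bd{\to}ec)=g_eg_d^{-1}\,\sigma(-e,b\to c,-d).   \label{rot}
\end{equation}
In degree $\pm2$ the flip is a number $a_\pm$. In degree $\pm1$ the space $W$
is spanned by $w_\pm=(0\pm)+q^{\mp1}(\pm0)$. Hence $\sigma w_\pm=\mu_\pm w_\pm$
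for some $\mu_\pm\ne0$, and $1+\sigma^{-1}=(1+\sigma)/\mu_\pm$ in this degree.
Put $t_\pm=\sigma(0{\pm}\to{\pm}0)$. Then (\ref{rot}) gives
\begin{gather*}
(1+\sigma)(0\pm)=q^{\pm1}t_\pm w_\pm,\qquad
(1+\sigma)(\pm0)=\mu_\pm t_\pm w_\pm,\qquad t_\pm=\mu_+\mu_-t_\mp,
\end{gather*}
and consequently
\begin{equation}
\mu_\pm+1=t_\pm(q^{\pm1}+q^{\mp1}\mu_\pm).              \label{mu}
\end{equation}
It follows that $\epsilon=\mu_+\mu_-=\pm1$ and $t_-=\epsilon t_+$, also when
$t_+=0$. Write $t=t_+$, $\mu=\mu_+$ and $y=\mu-qt=\mu t/q-1$. If $\epsilon=-1$,
the two equations (\ref{mu}) give $y=0$.

In degree zero use the basis $q^{-1/2}(-+)$, $(00)$, $q^{1/2}(+-)$, and let the
rows of a matrix be the images of the basis. By (\ref{rot}) the matrices of
$\sigma$ and $\sigma^{-1}$ are
\[
M=\begin{pmatrix}m_+&\frac{t_+-q}{q^2}&\frac1{qa_+}\\[2pt]
y&m_0&-y/\mu\\[2pt] \frac q{a_-}&q^2t_--q&qm_-\end{pmatrix},\qquad
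M'=\begin{pmatrix}m_-&\frac{t_--q}{q^2}&\frac{a_-}q\\[2pt]
y&m_0&-y/\mu\\[2pt] qa_+&q^2t_+-q&qm_+\end{pmatrix}
\]
for some numbers $m_0,m_\pm$. By (\ref{T}) both matrices send the column
$(1,q-1,-q)$ to its opposite. Their outer rows give
\begin{equation}
\begin{aligned}
a_\pm^{\mp1}&=A_\pm:=m_\pm+1+(q-1)(t_\pm-q)/q^2,\\
a_\pm^{\pm1}&=B_\pm:=q(m_\pm+1)-q(q-1)t_\pm.
\end{aligned}                                           \label{AB}
\end{equation}

Suppose first that $y\neq0$, so that $\epsilon=1$. The middle row annihilates
$M'-M$. Hence the last row of $M'-M$ is $\mu$ times its first row, whereas by
(\ref{AB}) it is $-q^2$ times that row. Since (\ref{mu}) excludes $\mu=-q^2$,
the first row vanishes. Thus $m_+=m_-=:m$ and $M^2=1$; we write $A,B$ for
$A_\pm,B_\pm$. Put $s=1-t/q$. By (\ref{mu}),
\[
qt-1=\mu s,\qquad s=\frac{q^2-1}{q^2+\mu},\qquad
y=\frac{\mu^2-q^2}{q^2+\mu}.
\]
The corner entries of $M^2=1$ give $qm^2=sy\ne0$, $(1+q)A=-qm/\mu$ and
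$(1+q)B=-q\mu m$. As $AB=1$, there is a sign $\eta$ with
\[
m=-\eta(1+q)/q,\qquad A=\eta/\mu,\qquad B=\eta\mu,\qquad sy=(1+q)^2/q.
\]
Equations (\ref{AB}) can be written $A=m+1-(q-1)s/q$ and $B=qm+1-(q-1)\mu s$.
For $\eta=1$ they give $(\mu+1)(\mu+q^3)=0$, and for $\eta=-1$ they give
$\mu=q^{-1}$. But $sy<0$ for $\mu=-1$ and $\mu=q^{-1}$, while
$sy=(1+q)^2(1+q^2)/q^2$ for $\mu=-q^3$. None of these values is $(1+q)^2/q$.

Therefore $y=0$. Then $t_\pm^2=1$ and $m_0=-1$, and $MM'=1$ gives
\[
m_+m_-=0,\qquad m_+(a_+a_-+q)=0,\qquad m_-(qa_+a_-+1)=0.
\]
If $m_\pm=0$, then $A_\pm B_\pm=1$ forces $t_\pm=-1$ and $a_\pm=q^{\pm2}$. If
in addition $m_\mp\ne0$, then $B_\mp=-q^3$ and $A_\mp=-q^{-3}$. The identity
$B_\mp-qA_\mp=(q-1)(1-(q+q^{-1})t_\mp)$ would then give $t_\mp>1$, which is
false. Hence $m_+=m_-=0$, and $\sigma$ is the flip (\ref{sig3}).

Finally, $\chi(\theta^\pm)=c_\pm w_\pm$ and $\chi(\theta^0)=w\in W$ has degree
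zero. The condition on $\chi$ in Lemma~\ref{basic} is
$g_{23}(\chi(a)\ot b)+g_{12}(a\ot\sigma^{-1}\chi(b))=0$. On $(+-)$, $(0+)$,
$(0-)$ and $(+0)$ it gives in turn
\[
c_+=q^2c_-,\qquad w_{+-}=q^{-1/2}c_+,\qquad w_{-+}=q^{1/2}c_-,\qquad
(q^{-1}+q^2)c_+=0.
\]
So $c_\pm=w_{+-}=w_{-+}=0$, and then $w=0$ by (\ref{W}).
\end{proof}

\section{The curvature}

The connections of \cite{FM,CFM} are flat, and one would like to keep this
property together with strict compatibility. We now return to general $N$ and
assume no symmetry.

\begin{theorem}\label{flat}
No Levi-Civita connection of $g$ on $\Omega^1(\A)$ is flat.
\end{theorem}

\begin{proof}
Suppose that (\ref{D}) is a flat Levi-Civita connection. We shall show that its
flip necessarily preserves a grading, and then examine the top degree.

{\it Step 1: flatness as a condition on $\sigma$.} The part of the curvature of
$\theta^a$ which has degree two in $\Lambda$ is
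$-\pi_{12}\sigma_{23}\sigma_{12}(\theta^a\ot\theta\ot\theta)$. Hence the
bimodule map $\pi_{12}\sigma_{23}\sigma_{12}(\theta^a\ot\,\cdot\,)$ vanishes on
the sub-bimodule generated by $\theta\ot\theta$. This contains
$\zeta^i=[x^i,\theta\ot\theta]=\xi^i\ot\theta+\theta\ot\xi^i$ and, by
(\ref{xxi}),
\[
x^i\zeta^j-q\hat R^{ij}_{lm}\zeta^lx^m=(1+q\hat R)^{ij}_{lm}\,\xi^l\ot\xi^m.
\]
These elements generate the kernel of $\pi$. Therefore
\begin{equation}
\sigma_{23}\sigma_{12}(V\ot W)\subset W\ot V.           \label{F}
\end{equation}

We shall also use the tensors
\begin{equation}
z(b)=\sigma_{23}(\G\ot b)+\G\ot b+b\ot\G\ \in\ (V\ot W)\cap(W\ot V).  \label{z}
\end{equation}
They lie in $V\ot W$ by (\ref{T}). They lie in $W\ot V$ because
$\sigma_{23}(\G\ot b)=\sigma_{12}^{-1}(b\ot\G)$, and $1+\sigma^{-1}$ has the
same image as $1+\sigma$.

{\it Step 2: the volume form.} Let $\Xi$ be the algebra of forms with constant
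coefficients in the frame. As a representation of $U_qso(N)$ it decomposes like
the ordinary exterior algebra; in particular $\Xi^N$ is spanned by one
invariant element $\omega$~\cite{Fio}, and $\Xi^{N-1}\cong V$. The two products
of $V$ with $\Xi^{N-1}$ are covariant, hence nonzero multiples of $g$. So
$\Xi^{N-1}$ has a basis $\omega_b$ with
\[
\theta^b\omega_c=\delta^b_c\,\omega,\qquad
\omega_c\theta^b=\mbox{const}\cdot\nu_b\,\delta^b_c\,\omega,\qquad
\nu_b=g_b^{-2}.
\]
The diagonal matrix $\nu=g^Tg^{-1}$ with these entries preserves $g$ and $W$.

Define $N\times N$ matrices $S^b_c$ by
$\sigma(\theta^a\ot\theta^b)=(S^b_c)^a{}_f\,\theta^c\ot\theta^f$. By (\ref{F})
the map $\theta^b\mapsto\theta^c\ot S^b_c$ extends to a homomorphism
$\Xi\to\Xi\ot M_N(\C)$. Let it send $\omega$ to $\omega\ot\Delta$ and
$\omega_b$ to $\omega_c\ot U^c_b$. Then
\begin{equation}
\sum_cS^b_cU^c_d=\delta^b_d\Delta,\qquad
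\sum_c\nu_cU^c_dS^b_c=\nu_d\delta^b_d\Delta.            \label{SU}
\end{equation}
Condition (\ref{M}) reads $\sum_eS^e_d\,g\,(S^c_e)^T=\delta^c_d\,g$. This
equation and its transpose supply the inverses of the two block matrices formed
from $S$ in (\ref{SU}). Solving both equations for $U$ we find
\begin{equation}
U^c_b=g^T(S^c_b)^T(g^T)^{-1}\Delta
=\nu_b\nu_c^{-1}\,\Delta\,g\,(S^c_b)^Tg^{-1}.           \label{U}
\end{equation}
Apply (\ref{M}) $N$ times, so as to move two 1-forms through $\omega$. This
gives $\Delta g\Delta^T=g$. In particular $\Delta$ is invertible and commutes
with $\nu$. The transpose of (\ref{U}) now becomes
$\nu_c\,\nu\Delta^{-1}S^c_b=\nu_b\,S^c_b\,\nu\Delta^{-1}$. In terms of
operators on $V$,
\begin{equation}
\sigma\,(\nu\Delta^{-1}\ot\nu)=(\nu\ot\nu\Delta^{-1})\,\sigma.  \label{grad}
\end{equation}

{\it Step 3: $\Delta$ is a scalar.} Iterate (\ref{grad}), and use (\ref{T}) and
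the invariance of $W$ under $\nu\ot\nu$. For every polynomial $\phi$ in
$\Delta^{-1}$ one finds that the two maps
\begin{equation}
(1\ot\phi)\sigma+\phi\ot1,\qquad (\phi\ot1)\sigma^{-1}+1\ot\phi   \label{phi}
\end{equation}
take values in $W$. The eigenspaces of $\nu$ are the space $Y$ of Section~4 and
the lines through the $u_i$ and $v_i$. Hence $\Delta u_i=\Delta_iu_i$ for some
number $\Delta_i$. Fix $i$ and take $\phi=\Delta^{-1}-\Delta_i^{-1}$.

For $y\in Y$ let $u_i\ot Fy$ be the component of $\sigma(y\ot u_i)$ in
$u_i\ot Y$. The components of $(1\ot F)\G_Y$ are $z_{lim}=qz_{ilm}$, where
$z=z(u_i)$ and $\theta^l,\theta^m\in Y$. By (\ref{W}) they are symmetric in $l$
and $m$. Since $\sigma^{-1}=\tilde\sigma$, the component of
$\sigma^{-1}(u_i\ot y)$ in $Y\ot u_i$ is therefore $Fy\ot u_i$. Apply the maps
(\ref{phi}) to $y\ot u_i$ and $u_i\ot y$ respectively. The first relation in
(\ref{W}) gives
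\[
\phi y=q\,\phi Fy,\qquad \phi Fy=q\,\phi y.
\]
Thus $\phi y=0$, and $\Delta=\Delta_i$ on $Y$. This holds for each $i$, and
$\Delta$ preserves $g$; hence $\Delta=\pm1$. By (\ref{grad}), $\sigma$ commutes
with $\nu\ot\nu$.

{\it Step 4: the top degree.} Let $u=\theta^n$ and $v=\theta^{-n}$. Let $V'$ be
the span of the other frame elements and $\G'$ the part of $\G$ in $V'\ot V'$.
By Step~3 and (\ref{T}), for $y\in V'$,
\begin{align*}
\sigma(u\ot u)&=a\,u\ot u,\\
\sigma(y\ot u)&\equiv u\ot Fy+(qF-1)y\ot u \pmod{V'\ot V'},\\
\sigma(v\ot u)&=a^{-1}u\ot v+a'\,v\ot u+Z,\qquad Z\in V'\ot V',
\end{align*}
where $F$ is now an endomorphism of $V'$ commuting with $\nu$. The coefficient
$a^{-1}$ comes from $\tilde\sigma=\sigma^{-1}$ on $u\ot u$. The components of
$z=z(u)$ include, for $|l|,|m|<n$,
\begin{gather*}
z_{lnm}=((1\ot F)\G')_{lm},\qquad z_{nlm}=g_nZ_{lm}+\G'_{lm},\\
z_{n,n,-n}=g_n(a^{-1}+1),\qquad z_{-n,n,n}=g_n^{-1}(a+1).
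\end{gather*}
By (\ref{z}) we have $z_{nlm}=q^{-1}z_{lnm}$ and $z_{lmn}=qz_{lnm}$. Hence
\begin{equation}
g_nZ=(1\ot(q^{-1}F-1))\G'.                              \label{Z}
\end{equation}
Put $\bar t=g((1\ot F)\G')/g(\G')$. This is an average of the eigenvalues of
$F$, with positive weights. Apply the second relation (\ref{W}), with $i=n$, to
both pairs of adjacent indices of $z$. Since $\gamma_ng(\G')=g_n-g_n^{-1}$, we
obtain $z_{n,n,-n}-z_{-n,n,n}=(g_n-g_n^{-1})(q+q^{-1})\bar t$. As
$g_n^2=q^{N-2}$, this is
\begin{equation}
q^{N-2}a^{-1}-a=(q^{N-2}-1)\big((q+q^{-1})\bar t-1\big).   \label{lin}
\end{equation}

Now use (\ref{F}) with $u\ot u\in W$. In $\sigma_{23}\sigma_{12}(y\ot u\ot u)$
the terms with last factor $u$ and one further factor $u$ are
\[
u\ot(qF-1)Fy\ot u+a(qF-1)y\ot u\ot u.
\]
Hence $(qF-1)(qF-a)=0$ by (\ref{W}). In the same way, the terms of
$\sigma_{23}\sigma_{12}(v\ot u\ot u)$ with last factor in $V'$ and one factor
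$u$ give $(1\ot F)Z=qa^{-1}Z$. By (\ref{Z}), $(F-q)(F-q/a)=0$. Every eigenvalue
of $F$ thus lies both in $\{q^{-1},a/q\}$ and in $\{q,q/a\}$.

If $a\ne q^2$, all eigenvalues equal $t=a/q=q/a=\pm1$. Then (\ref{lin}) becomes
$t(q^{N-1}-q^{-1})=q^{N-2}-1$, which is impossible because the left-hand side
has the larger modulus. If $a=q^2$, the eigenvalues lie in $\{q,q^{-1}\}$, and
$(q+q^{-1})\bar t-1$ lies between $q^2$ and $q^{-2}$. At these two endpoints
the right-hand side of (\ref{lin}) minus the left-hand side equals
$q^{N-4}(q^4-1)$ and $q^{-2}(q^4-1)$. These have the same sign, so (\ref{lin})
fails again.
\end{proof}

\section{The commutative limit}

Let $P$ be the ordinary permutation of $V\ot V$ and $g_{(0)}$ the value of $g$
at $q=1$. On a manifold the two Leibniz rules force $\sigma=P$. The flip of
Section~4 has a limit as $q\to1$, but the limit differs from $P$ on $Y\ot Y$.
This is true of every possible choice, even if the metric is modified.

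\begin{theorem}\label{limit}
For each $N\ge3$ there is an $\varepsilon>0$ with the following property. If
$0<|q-1|<\varepsilon$ and $g'$ is a metric on $\Omega^1(\A)$ with
$\|g'-g_{(0)}\|<\varepsilon$ in the frame, then no Levi-Civita connection of
$g'$ has $\|\sigma-P\|<\varepsilon$.
\end{theorem}

\begin{proof}
Let $e_{ij}$ be the matrix units, $e_{ij}\theta^j=\theta^i$. The operators
$E_{ij}=e_{ij}-e_{-j,-i}$ span the Lie algebra $so(N)$ of $g_{(0)}$. With
$\tau=\log q$, the explicit braid matrix~\cite{FRT} has the expansion
\[
\hat R=P+\tau(P\rho+1-\G_{(0)}g_{(0)})+O(\tau^2),\qquad
\rho={\textstyle\frac12}\sum_{i,j}\mbox{sgn}(i-j)\,E_{ij}\ot E_{ji}.
\]
Let $\Pi=(1-P)/2$. From $\Pj_a(1+\hat R)=(1-q^{-1})\Pj_a$ we get
$\Pj_a(1+P)=\tau\Pi\rho+O(\tau^2)$. Left multiplication by $\Pi$ is injective
on $so(N)\ot\mbox{End}\,V$, since a three-index tensor which is antisymmetric
in one pair of indices and symmetric in another is zero. In particular
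$\Pi\rho\ne0$.

Suppose that there is a sequence of solutions with $\tau\to0$, $g'\to g_{(0)}$
and $\sigma=P(1+Z)$, $Z\to0$. Conditions (\ref{T}) and (\ref{M}) become
\begin{gather}
(\Pi+O(\tau))Z=\tau\Pi\rho+O(\tau^2),                    \label{l1}\\
g'_{12}(Z_{13}+Z_{23}+Z_{13}Z_{23})=0.                   \label{l2}
\end{gather}
By (\ref{l1}), $\tau=O(\|Z\|)$. Along a subsequence $Z/\|Z\|\to Z^\circ\neq0$
and $\tau/\|Z\|\to\eta$. Then (\ref{l2}) gives
$Z^\circ\in so(N)\ot\mbox{End}\,V$ and (\ref{l1}) gives
$\Pi Z^\circ=\eta\Pi\rho$. Therefore $Z^\circ=\eta\rho$ with $\eta\ne0$.

Split $g'=s+\alpha$ into its symmetric and antisymmetric parts, and compose
(\ref{l2}) on the right with $1-P_{12}$. The result is
\[
2\alpha_{12}(Z_{13}+Z_{23})+s_{12}[Z_{13},Z_{23}]
+\alpha_{12}(Z_{13}Z_{23}+Z_{23}Z_{13})=0.
\]
Divide by $\|Z\|(\|Z\|+\|\alpha\|)$ and pass to a further subsequence. We obtain
\begin{equation}
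2\alpha^\circ_{12}(\rho_{13}+\rho_{23})
+\beta\eta\,(g_{(0)})_{12}[\rho_{13},\rho_{23}]=0,       \label{l3}
\end{equation}
where $\alpha^\circ$ is antisymmetric, $\beta\ge0$ and
$\beta+\|\alpha^\circ\|=1$.

Take the diagonal matrix element of (\ref{l3}) at $\theta^n$ in the third
factor. The first term contributes nothing, because $\rho$ involves only root
vectors. The commutator contributes
$\sum_{|j|<n}(E_{nj}\ot E_{jn}-E_{jn}\ot E_{nj})$. Applied to
$\theta^n\ot\theta^{-n}$ and followed by $g_{(0)}$, this gives $N-2\ne0$. Hence
$\beta=0$. Equation (\ref{l3}) then says that $\alpha^\circ$ is invariant under
all root vectors, and so under $so(N)$. For $N\ge3$ this forces
$\alpha^\circ=0$, a contradiction.
\end{proof}

\section{The need for localization}

For $N=3$ the frame is singular at $x^0=0$, whereas the metric and the two
connections of \cite{FM} are already defined over $\B$. We now determine all
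metrics and torsion-free connections over $\B$, for every $N$.

In this section $V$ is the span of the 1-forms $\eta^i=\Lambda^{-1}r^{-1}\xi^i$.
They form a basis of $\Omega^1(\B)$ and commute with $\Lambda$ and $r$. The
space $W$, the tensor $\G$ and, up to a constant, the metric $g$ have the same
components in this basis as in the frame. For $v\in E=V^{\ot p}$ one has
\[
x^iv=\sum_l(L^i_lv)\,x^l,
\]
where $L^i_l\eta^j=\hat R^{ij}_{ml}\eta^m$, and $L^i_l$ acts on tensor products
by the matrix coproduct. The $L^i_l$ represent one of the two triangular sets
of generators of $U_qso(N)$. We use the following standard
facts~\cite{FRT,KS}. One has $L^i_l=0$ for $i>l$. The operator $L^n_n$
multiplies a vector of weight $\mu$ by $q^{\mu_n}$. When the weight of $\eta^l$
minus that of $\eta^i$ is a simple root, $L^i_l$ is the corresponding lowering
generator up to an invertible diagonal factor. Finally $E$ is completely
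reducible.

\begin{lemma}\label{rigid}
Every bimodule map between tensor powers of $\Omega^1(\B)$ has constant
coefficients in the basis $\eta^i$ and commutes with $U_qso(N)$.
\end{lemma}

\begin{proof}
The map $g$ is a bimodule map and $\G$ commutes with $\B$. Using them to move
indices, we need only show that an element $\Phi\in E\ot\B$ which commutes with
$\B$ is an invariant tensor of $E$. Commutation with $r$ shows that $\Phi$ does
not contain $\Lambda$, and commutation with $\Lambda$ shows that it is
homogeneous of degree zero. Separate the even and odd powers of $r$ and clear
denominators. It is then enough to prove that every solution
$\Phi\in E\ot\R^N_q$ of
\begin{equation}
\sum_l(L^i_l\ot x^l)\,\Phi=\Phi\,x^i                     \label{cent}
\end{equation}
lies in $E^{\rm inv}\ot\C[r^2]$.

Write $E=E^{\rm inv}\oplus E'$, with $E'$ a sum of nontrivial irreducible
modules. The equation splits accordingly. On $E^{\rm inv}$ it says that the
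coefficients are central, hence in $\C[r^2]$. Suppose then that
$0\ne\Phi\in E'\ot\R^N_q$.

Let $I_m$ be the span of the ordered monomials which contain at least $m$
factors $x^i$ with $|i|<n$. By (\ref{xx}) these spaces form a decreasing
filtration of the algebra. In the associated graded algebra multiplication by
$x^n$ is injective, and $fx^n=q^mx^nf$ for $f\in I_m/I_{m+1}$. Choose the
largest $m\ge0$ with $\Phi\in E'\ot I_m$, and reduce (\ref{cent}) modulo
$I_{m+1}$. For $i>-n$ only the term $l=n$ survives on the left, and for $|i|<n$
the right-hand side vanishes. Hence the space
\[
E_0=\{v\in E':\ L^n_nv=q^mv,\ \ L^i_nv=0\mbox{ for }|i|<n\}
\]
is not zero.

The $L^i_l$ are the matrix elements of an intertwiner $V\ot E\to E\ot V$. The
Levi subalgebra which corresponds to $so(N-2)\oplus so(2)$ preserves the three
subspaces $\C\eta^{-n}$, $\C\eta^n$ and $\mbox{span}\{\eta^i:|i|<n\}$. It
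therefore preserves $E_0$. Take in $E_0$ a vector of lowest weight $\mu$ for
this subalgebra. The remaining lowering generators are among the $L^i_n$, so it
is a lowest weight vector for $U_qso(N)$. Since $-\mu$ is dominant and
$\mu_n=m\ge0$, we have $\mu=0$. The vector is then invariant, contrary to the
definition of $E'$.
\end{proof}

\begin{theorem}\label{global}
Over $\B$ every metric is a multiple of $g$, and the torsion-free linear
connections are those of the form (\ref{D}) with $\chi=0$ and
$\sigma=a\Pj_s-\Pj_a+b\Pj_t$. Such a connection is compatible with $g$ up to a
factor $c>0$ only if $\sigma=(q\hat R)^{\pm1}$ and $c=q^{\pm2}$. In particular
no metric over $\B$ has a Levi-Civita connection.
\end{theorem}

\begin{proof}
The module $V$ is irreducible, and $W$ is the sum of the irreducible images of
$\Pj_s$ and $\Pj_t$. Neither of these is isomorphic to $V$ or occurs in the
image of $\Pj_a$. The first sentence thus follows from Lemmas~\ref{basic}
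and~\ref{rigid}.

Let $T=\G g=N_q\Pj_t$, where $N_q=g(\G)=1+(q^{N-1}-q^{1-N})/k>0$, and write
$\sigma=\alpha+\beta T+\gamma\hat R$. The operation $\sigma\mapsto\tilde\sigma$
exchanges $1$ and $T$, and sends $\hat R$ to
$\hat R^{-1}=\hat R-k(1-T)$~\cite{FRT}. Hence
\[
\tilde\sigma=\sigma+(\beta-\alpha-k\gamma)(1-T).
\]
The condition to be solved is $\tilde\sigma\sigma=c$. On $\Pj_a$ it gives
$\beta-\alpha-k\gamma=1-c$. On $\Pj_s$ and $\Pj_t$ it then gives
\begin{equation}
(a-c)(a+1)=0,\qquad b\,\big(b+(1-c)(1-N_q)\big)=c.       \label{bc}
\end{equation}
Here $\gamma=(a+1)/(q+q^{-1})$, $\alpha=-1+\gamma/q$ and
$b=\alpha+\beta N_q+\gamma q^{1-N}$.

If $a=-1$, then $b=-1-cN_q$, and (\ref{bc}) reduces to $c^2+N_qc+1=0$. This has
no positive root. If $a=c$, then $\sigma$ is an affine function of $c$, and the
second equation (\ref{bc}) has degree at most two in $c$. It does not hold at
$c=1$, where $b=(q^{N-1}+q^{1-N})/(q+q^{-1})>1$. It does hold at $c=q^{\pm2}$,
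with $\sigma=(q\hat R)^{\pm1}$. These are therefore its only roots.
\end{proof}

\section{Conclusions}

The covariant metric of $\R^N_q$ has a Levi-Civita connection in the frame
formalism, for all $N\geq3$ and all positive $q\ne1$. The conformal factor of
\cite{FM,CFM} is thus not imposed by the definitions. It is imposed as soon as
one asks in addition for flatness, for a commutative limit, or for a connection
defined everywhere away from the origin.

Our method in Section~4, a direct solution of the matrix equations for the
flip, is the one used on the quantum plane by Dimakis and Madore~\cite{DM} and
by Fiore, Maceda and Madore~\cite{FMM}. The latter already met metric
connections which violate the braid equation and are singular at $q=1$.
Semiclassical obstructions to full metric compatibility were studied in general
by Beggs and Majid~\cite{BM}. Theorem~\ref{limit} is a result of that type,
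proved here for $\R^N_q$ and without assuming an expansion in powers of $q-1$.
The Levi-Civita connections of Heckenberger and Schm\"udgen~\cite{HS} live on
the quantum groups themselves, and are defined with one-sided linearity
conditions.

We have not classified all Levi-Civita connections over $\A$. For $N=3$ we do
not know whether axial symmetry can be dropped from Theorem~\ref{unique}. For
$N$ even there is no uniqueness, since the substitutions
$\theta^{\pm1}\mapsto t^{\pm1}\theta^{\pm1}$ preserve $g$ and $W$ but change the
flip (\ref{sY}). We do not know whether some Levi-Civita flip obeys the braid
equation. Finally, the calculus itself is not real for positive
$q\neq1$~\cite{FM}, and we have imposed no reality condition on the connection.

\begin{thebibliography}{99}

\bibitem{BM} E.J. Beggs, S. Majid, ``Semiquantisation functor and
Poisson-Riemannian geometry, I'', arXiv:1403.4231.

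\bibitem{CSW} U. Carow-Watamura, M. Schlieker, S. Watamura, ``$SO_q(N)$
covariant differential calculus on quantum space and quantum deformation of
Schroedinger equation'', Z. Phys. C {\bf 49} (1991) 439.

\bibitem{CFM} B.L. Cerchiai, G. Fiore, J. Madore, ``Geometrical tools for
quantum Euclidean spaces'', Commun. Math. Phys. {\bf 217} (2001) 521,
math/0002007.

\bibitem{CFM2} B.L. Cerchiai, G. Fiore, J. Madore, ``Frame formalism for the
$N$-dimensional quantum Euclidean spaces'', math/0007044.

\bibitem{DM} A. Dimakis, J. Madore, ``Differential calculi and linear
connections'', J. Math. Phys. {\bf 37} (1996) 4647.

\bibitem{DMMM} M. Dubois-Violette, J. Madore, T. Masson, J. Mourad, ``On
curvature in noncommutative geometry'', J. Math. Phys. {\bf 37} (1996) 4089.

\bibitem{FRT} L.D. Faddeev, N.Y. Reshetikhin, L.A. Takhtajan, ``Quantization of
Lie groups and Lie algebras'', Leningrad Math. J. {\bf 1} (1990) 193.

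\bibitem{Fio} G. Fiore, ``Quantum groups $SO_q(N)$, $Sp_q(n)$ have
$q$-determinants, too'', J. Phys. A {\bf 27} (1994).

\bibitem{FMM} G. Fiore, M. Maceda, J. Madore, ``Metrics on the real quantum
plane'', math/0011177.

\bibitem{FM} G. Fiore, J. Madore, ``The geometry of the quantum Euclidean
space'', J. Geom. Phys. {\bf 33} (2000) 257, math/9904027.

\bibitem{FM2} G. Fiore, J. Madore, ``Geometrical issues for the 3-dim quantum
Euclidean space'', math/0002191.

\bibitem{HS} I. Heckenberger, K. Schm\"udgen, ``Levi-Civita connections on the
quantum groups $SL_q(N)$, $O_q(N)$ and $Sp_q(N)$'', Commun. Math. Phys.
{\bf 185} (1997) 177.

\bibitem{KS} A. Klimyk, K. Schm\"udgen, ``Quantum Groups and Their
Representations'', Springer, 1997.

\bibitem{Maj} S. Majid, ``Noncommutative Riemannian geometry on graphs'',
J. Geom. Phys. {\bf 69} (2013) 74.

\bibitem{Mou} J. Mourad, ``Linear connections in non-commutative geometry'',
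Class. Quantum Grav. {\bf 12} (1995) 965.

\bibitem{Sny} H.S. Snyder, ``Quantized space-time'', Phys. Rev. {\bf 71} (1947)
38.

\bibitem{WZ} J. Wess, B. Zumino, ``Covariant differential calculus on the
quantum hyperplane'', Nucl. Phys. B (Proc. Suppl.) {\bf 18} (1990) 302.

\end{thebibliography}
\end{document}
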